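# The factorization method in a waveguide without evanescent modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the imaging of sound soft obstacles in a terminated acoustic waveguide with sound hard walls. Borcea and Meng characterized such obstacles with a factorization method that uses all the modes. They left open whether a similar theorem holds for the propagating modes alone. We give a multifrequency factorization method that uses only the propagating modes and separates the interior of any compact obstacle with connected complement from its exterior. It needs no assumption on trapped modes or Dirichlet eigenvalues, and it resolves smooth obstacles to within a fixed number of wavelengths. In two dimensions we also analyze the single frequency method as the number of modes grows. It is exact for obstacles of the size of the wavelength, but it fails for a large disk. Finally, no bounded set of frequencies determines all obstacles.

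## 1. Introduction

The factorization method of Kirsch [11, 12] decides whether a point belongs to a scatterer by testing the convergence of a Picard series computed from the data. In a waveguide, only finitely many modes propagate to a remote array. Sampling methods are therefore implemented with these modes, whereas their justification also uses the evanescent ones. This is the case for the linear sampling and factorization methods in [4, 7, 8]. See also the monotonicity method in [1].

For a terminated waveguide, Borcea and Meng [6, Theorem 3.4] proved that a point lies in the obstacle if and only if a test function is in the range of an operator $\mathcal F_\#^{1/2}$. They use all the modes at one frequency, and exclude trapped modes and Dirichlet eigenvalues of the obstacle. Their algorithm replaces $\mathcal F_\#$ by a matrix $\mathcal F_\#^{\mathscr P}$ acting on the propagating modes, and they point out that the corresponding theorem is missing.

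The range test cannot simply be projected. The operator $\mathcal T$ of [6] is injective, so the projection of $\mathcal T^\star$ on the propagating modes is onto, and every search point passes the projected test. In particular, only the "only if" part of [6, Lemma D.2] holds, which is the part used there.

Less is known about the propagating modes alone. Isozaki, Kurylev and Lassas [10] proved that the scattering matrix at all frequencies determines a manifold with a cylindrical end, using analytic continuation and boundary control. Meng [16] recovers the range support of a source from one mode at multiple frequencies. At a fixed frequency there are invisible penetrable obstacles [3]. Quantitative results for the factorization method in free space are in [17].

Our main result is an exact characterization of the obstacle by Picard sums built from the propagating modes, in two and three dimensions (Theorems 3.3 and 3.4). Each sum uses the data and their frequency derivative at finitely many frequencies, which may be taken from any unbounded open set. In two dimensions we prove the missing theorem for $\mathcal F_\#^{\mathscr P}$ when the obstacle is of the size of the wavelength (Theorem 4.1), and disprove it for general obstacles (Theorem 4.2). We also show that the set of frequencies must be unbounded (Theorem 4.3).

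We borrow from model reduction the observation that divided differences of the data are inner products of wave fields. This is the Loewner framework [14], used for inversion in [5]. Dipole test functions come from impedance tomography [9], and the counterexample is based on the idea of geometric control [2].

Section 2 formulates the problem, and section 3 gives the multifrequency method. Section 4 compares it with single frequency imaging, and section 5 is a summary. The proofs are in the appendices.

## 2. The inverse problem

Let $W=(-\infty,0)\times\mathcal X\subset\mathbb R^d$, $d=2,3$, where $\mathcal X$ is a bounded interval or a bounded Lipschitz domain. We write $\mathbf x=(x,\mathbf x^\perp)$ and call $x$ the range. The walls are sound hard. The array $A=\{x_A\}\times\mathcal X$ divides $W$ into $W^-=\{x<x_A\}$ and $W^+=\{x>x_A\}$.

The obstacle is a nonempty compact set $\Omega\subset W^+$, with interior $\Omega^\circ$, such that $W\setminus\Omega$ is connected. We call it Lipschitz or $C^2$ if it is the closure of an open set of that class.

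We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $H^1(W)$. Inner products are antilinear in the first argument. The sound soft condition is expressed by the space $\mathcal V$, the closure in $H^1(W)$ of the functions that vanish near $\Omega$. The orthogonal projection on $\mathcal V$ is $\Pi$. The letters $c,C$ denote positive constants that may change from line to line.

### 2.1. The incident wave

Let $\psi_j$ be real orthonormal Neumann eigenfunctions of $-\Delta$ in $\mathcal X$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$. A *band* is a nonempty interval
$$I_J=(\sqrt{\lambda_J},k_+),\qquad k_+=\sqrt{\lambda_{J+1}}.$$
For $k\in I_J$ the modes $j\le J$ propagate. Let $\beta_j=\sqrt{k^2-\lambda_j}$ be positive or positive imaginary. The Green's function of the empty waveguide is
$$G(\mathbf x,\mathbf z)=\sum_{j\ge0}\frac{i}{\beta_j}\psi_j(\mathbf x^\perp)\psi_j(\mathbf z^\perp)\,e^{-i\beta_j\min(x,z)}\cos\big(\beta_j\max(x,z)\big).\tag{2.1}$$
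For $\mathbf a\in\mathbb C^{J+1}$, the source density $\sum_{j\le J}a_j\psi_j$ on $A$ generates a wave which in $W^+$ equals
$$u^{\rm inc}_{\mathbf a}=\sum_{j\le J}\frac{i a_j}{\beta_j}e^{-i\beta_jx_A}\phi_j,\qquad \phi_j(\mathbf x)=\psi_j(\mathbf x^\perp)\cos(\beta_jx).\tag{2.2}$$

### 2.2. The scattered wave

Let $\Gamma w=(\int_Aw\psi_j)_{j\le J}$. A *total field* for the source $\mathbf a$ is a function $u$ such that $\chi(x)u\in\mathcal V$ for all $\chi\in C_c^\infty(\mathbb R)$, and
$$\int_W\big(\nabla\bar w\cdot\nabla u-k^2\bar wu\big)=(\Gamma w)^\star\mathbf a\tag{2.3}$$
for all $w\in\mathcal V$ of bounded support. It must also be outgoing. This means that in $W^-$ its modes $j\le J$ are multiples of $e^{-i\beta_jx}\psi_j$, and its component $u^{\rm ev}$ in the modes $j>J$ belongs to $H^1(W^-)$.

**Lemma 2.1.** *For every $k\in I_J$ and every $\mathbf a$ there is a total field. The vector $\Gamma u=D(k)\mathbf a$ does not depend on its choice.*

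This is well known for regular obstacles. The proof in Appendix A introduces tools needed later. The data are the matrix $D(k)$ or, equivalently, its scattered part
$$U(k)=D(k)-\operatorname{diag}\big(i\beta_j^{-1}e^{-i\beta_jx_A}\cos(\beta_jx_A)\big),$$
which is denoted by $U^{{\rm sc},\mathscr P}$ in [6].

## 3. Imaging with the factorization method

We build a matrix from the data in section 3.1, characterize the obstacle in section 3.2, and estimate the resolution in section 3.3.

### 3.1. The operators

Fix a band and set
$$\sigma=1+k^2,\qquad \Sigma=1+k_+^2,\qquad\kappa_j=\sqrt{1+\lambda_j},\qquad Z=\operatorname{diag}(\kappa_j+i\beta_j)_{j\le J}.$$
Call $k\in I_J$ *regular* if $I+ZD$ is invertible, and in that case let
$$M(\sigma)=D(I+ZD)^{-1}.$$
Let $N$ be the number of Neumann eigenvalues of $W^+$ below $k_+^2$. It does not depend on $\Omega$, and separation of variables gives $N\le(J+1)(1+|x_A|k_+/\pi)$.

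**Lemma 3.1.** *At most $N$ wavenumbers in $I_J$ are not regular. At all the others, $D$ and $M$ are differentiable.*

The proof is in Appendix A. Regularity is not an assumption on the obstacle, because the exceptional wavenumbers are recognized from the data and discarded.

Let $G_i$ be the Green's function (2.1) for $k=i$, that is, the Neumann Green's function of $1-\Delta$. Define
$$v_j=\int_AG_i(\cdot,\mathbf y)\psi_j(\mathbf y^\perp)\,dS_{\mathbf y},\qquad v_{\mathbf a}=\sum_{j\le J}a_jv_j.$$
These known functions satisfy
$$\langle w,v_{\mathbf a}\rangle=(\Gamma w)^\star\mathbf a\ \ \text{for } w\in H^1(W),\qquad v_j=\kappa_j^{-1}e^{\kappa_jx_A}\cosh(\kappa_jx)\psi_j\ \text{ in }W^+.\tag{3.1}$$

Choose distinct regular wavenumbers $k_1,\dots,k_m\in I_J$, and let $\sigma_n=1+k_n^2$. We image with the block matrix $\mathcal F=(\mathcal F_{nn'})_{0\le n,n'\le m}$ given by
$$\mathcal F_{00}=\operatorname{diag}\big(\kappa_j^{-1}e^{\kappa_jx_A}\cosh(\kappa_jx_A)\big),\qquad \mathcal F_{0n}=\mathcal F_{n0}=M(\sigma_n),$$
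$$\mathcal F_{nn'}=\frac{\sigma_nM(\sigma_n)-\sigma_{n'}M(\sigma_{n'})}{\sigma_n-\sigma_{n'}},\qquad\mathcal F_{nn}=\frac{d(\sigma M)}{d\sigma}(\sigma_n),$$
for $n,n'\ge1$ and $n\ne n'$. The quality of the frequency sample is measured by
$$\varepsilon=2\,(\Sigma/\gamma)^Ne^{-2(m-N)\sqrt\gamma},\qquad \gamma=1-\max_n\sigma_n/\Sigma.\tag{3.2}$$
This number is also independent of $\Omega$.

**Theorem 3.2.** *The matrix $\mathcal F$ has the factorization $\mathcal F=\mathcal T^\star\mathcal T$, where*
$$\mathcal T(\mathbf a_0,\dots,\mathbf a_m)=v_{\mathbf a_0}+\sum_{n=1}^m\mathcal T_n\mathbf a_n\in H^1(W).$$
*The sum $\mathcal U$ of the ranges of the linear maps $\mathcal T_1,\dots,\mathcal T_m$ has the following properties:*

*(i) $\mathcal U\subset\mathcal V$.*

*(ii) $\operatorname{dist}(\Pi v_{\mathbf a},\mathcal U)\le\varepsilon\|v_{\mathbf a}\|$ for all $\mathbf a$.*

The proof is in Appendix B. We can make $\varepsilon$ arbitrarily small by sampling any subinterval of the band finely enough. For $d=2$, it takes $O(k_+^{5/2}\log k_+)$ samples in the lower half of the band to get $\varepsilon\le e^{-k_+}$. For $d=3$, Weyl's law gives infinitely many bands with $\lambda_{J+1}-\lambda_J\ge c$, and in these $O(k_+^4\log k_+)$ samples suffice.

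### 3.2. The factorization method

Let $H$ be a positive semi-definite matrix with eigenvalues $\mu_p$ and orthonormal eigenvectors $\mathbf e_p$. Its *Picard sum* for a vector $\mathbf b$ is $\sum_p|\mathbf e_p^\star\mathbf b|^2/\mu_p$, with $0/0=0$. This is the least $g$ such that $|\mathbf b^\star\mathbf a|^2\le g\,\mathbf a^\star H\mathbf a$ for all $\mathbf a$, and it is infinite if there is no such $g$.

For a search point $\mathbf z\in W^+$, consider the monopole $(\ell=0)$ and the dipole $(\ell=1)$
$$\Phi^\ell_{\mathbf z}=\partial_z^\ell G_i(\cdot,\mathbf z),\qquad \Gamma\Phi_{\mathbf z}^\ell=\big(\partial_x^\ell v_j(\mathbf z)\big)_{j\le J}.$$
The imaging function $g_\ell(\mathbf z)$ is the Picard sum of $\mathcal F$ for the vector $(\Gamma\Phi^\ell_{\mathbf z},0,\dots,0)$. By Theorem 3.2, it is the best constant in
$$|\partial_x^\ell v_{\mathbf a}(\mathbf z)|^2\le g_\ell(\mathbf z)\operatorname{dist}(v_{\mathbf a},\mathcal U)^2,\qquad\mathbf a\in\mathbb C^{J+1}.\tag{3.3}$$
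We compare it with
$$\mathcal E_\ell(\mathbf z)=\inf\big\{\|w\|^2:\ w\in H^1(W),\ w=\Phi^\ell_{\mathbf z}\text{ in }W\setminus\Omega\big\},\qquad\inf\emptyset=\infty.$$

**Theorem 3.3.** *Let $\mathbf z\in W^+$ and $\ell\in\{0,1\}$. For every band and every frequency sample, $g_\ell(\mathbf z)\le\mathcal E_\ell(\mathbf z)$. Along any sequence of bands and samples with $J\to\infty$ and $\varepsilon\to0$,*
$$g_\ell(\mathbf z)\to\mathcal E_\ell(\mathbf z).$$
*The limit is finite for $\mathbf z\in\Omega^\circ$ and infinite for $\mathbf z\notin\Omega$. If $\Omega$ is Lipschitz, then $\mathbf z\in\Omega^\circ$ if and only if $g_\ell(\mathbf z)$ is bounded along the sequence.*

The proof is in Appendix C. Every unbounded open set of wavenumbers contains such a sequence of samples, no matter how small its measure.

### 3.3. Resolution

The next result, proved in Appendix D, describes the image obtained from one band.

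**Theorem 3.4.** *Suppose that $\varepsilon\le e^{-k_+}$. Let $\mathcal Z\subset W^+$ be compact, $\mathbf z\in\mathcal Z$ and $\delta=\operatorname{dist}(\mathbf z,\partial\Omega)$. The following hold with constants that depend only on $W,A,\Omega$ and $\mathcal Z$.*

*(i) If $\mathbf z\in\Omega^\circ$, then $\delta^dg_1(\mathbf z)\le1$.*

*(ii) If $\mathbf z\notin\Omega$, and either $\mathcal Z\cap\Omega=\emptyset$ or $\Omega$ is $C^2$, then $1+\delta^dg_1(\mathbf z)\ge c\,e^{ck_+\delta}$.*

*(iii) If $\mathbf z\notin\Omega$, $d=2$ and $\Omega$ is $C^2$, then $\delta^2g_1(\mathbf z)\le e^{Ck_+\delta}$.*

Thus, for a $C^2$ obstacle, the test $g_1(\mathbf z)\le k_+^d$ correctly classifies all the points of $\mathcal Z$ at distance more than $C/k_+$ from $\partial\Omega$. This includes points in cavities and shadows. Statement (iii) shows that the exponent in (ii) has the right order in two dimensions.

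## 4. Connection to single frequency imaging

In this section $d=2$ and $\mathcal X=(0,\pi)$, so that $\lambda_j=j^2$. We write $\mathbf x=(x,y)$. The matrices used in [6, Algorithm 5.1] are
$$\mathcal F^{\mathscr P}=\big(-\overline{U_{jl}}\,e^{-2i\beta_lx_A}\big)_{j,l\le J},\qquad\mathcal F^{\mathscr P}_\#=|\Re\mathcal F^{\mathscr P}|+|\Im\mathcal F^{\mathscr P}|,$$
where $\Re H=(H+H^\star)/2$ and $\Im H=(H-H^\star)/(2i)$. The test vector is $\mathbf b_{\mathbf z}=\overline{\Gamma G(\cdot,\mathbf z)}$, which satisfies $\mathbf b_{\mathbf z}^\star\mathbf a=u_{\mathbf a}^{\rm inc}(\mathbf z)$. We denote the Picard sum by $g_\#(\mathbf z;k)$. As it has finitely many terms, the meaningful question is whether it stays bounded when the number of modes grows.

### 4.1. Obstacles of the size of the wavelength

**Theorem 4.1.** *Let $\Omega_0\subset\mathbb R^2$ be compact and Lipschitz, with connected complement, and suppose that $1$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega_0^\circ$. Let $\Omega=\mathbf o+k^{-1}\Omega_0$ for a fixed $\mathbf o\in W^+$, and let $k\to\infty$ with $\operatorname{dist}(k,\mathbb Z)$ bounded away from zero. Then $g_\#(\mathbf o+\zeta/k;k)$ is bounded for large $k$ if $\zeta\in\Omega_0^\circ$, and it tends to infinity otherwise.*

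The proof is in Appendix E. In this regime the unmodified method recovers even the features that are smaller than the wavelength.

### 4.2. Large obstacles

Let $Q=(x_0-\pi/2,x_0+\pi/2)\times(0,\pi)$, with $x_A+\pi/2<x_0<-\pi/2$, and let $\mathbf o$ be the center of this square.

**Theorem 4.2.** *For every compact $\mathcal Z\subset Q$ there are $r<\pi/2$ and $C$ with the following property. For every noninteger $k>1$, the Picard sum $g(\mathbf z)$ of any positive semi-definite matrix, for the vector $\mathbf b_{\mathbf z}$, satisfies*
$$\int_{\mathcal Z}g\le C\int_{B(\mathbf o,r)}g.\tag{4.1}$$

The proof is in Appendix F. Take for $\mathcal Z$ a small disk near a corner of $Q$, outside the inscribed circle. Take for $\Omega$ a disk centered at $\mathbf o$, with radius between $r$ and $\pi/2$. Suppose that along some sequence of wavenumbers, and with some normalization, $g_\#$ is uniformly bounded on compact subsets of $\Omega^\circ$. By (4.1) and Fatou's lemma, $\liminf g_\#<\infty$ almost everywhere in $\mathcal Z$, although $\mathcal Z$ lies outside $\Omega$.

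The single frequency characterization therefore fails even for a disk, and no other choice of the matrix repairs it. Neither does adding images from different frequencies, since this preserves (4.1).

### 4.3. Bounded sets of frequencies

**Theorem 4.3.** *For every $k_{\max}$ there are two disjoint obstacles, each a finite union of disjoint disks, with the same matrix $D(k)$ at all noninteger $k\le k_{\max}$.*

The proof is in Appendix G. Together with Theorem 3.3, this gives a sharp statement in two dimensions: *the propagating mode data on an open set of wavenumbers determine every Lipschitz obstacle if and only if that set is unbounded.*

## 5. Summary

We showed that the evanescent modes can be removed from the factorization method of [6], together with its spectral assumptions, by combining frequencies coherently. The single frequency method is exact in the limit of many modes for obstacles of the size of the wavelength, but not for all obstacles.

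The results concern exact data. We have not estimated the conditioning of $\mathcal F$, which we expect to be poor, or tested the method numerically. The results of section 4 are proved only in two dimensions. We do not know whether every unbounded sequence of wavenumbers determines the obstacle by some other method.

## Appendix A. Proof of Lemmas 2.1 and 3.1

Define a self-adjoint operator $0\le K\le I$ on $\mathcal V$ by
$$\langle w,Kw'\rangle=\int_{W^+}\bar ww'+\int_{W^-}\overline{w^{\rm ev}}\,w'^{\,\rm ev}.$$
We have $\|w\|^2_{H^1(W^-)}\ge\Sigma\|w^{\rm ev}\|^2_{L^2(W^-)}$. We also have $\|w\|^2_{H^1(W^+)}\ge\Sigma\|w\|^2_{L^2(W^+)}$ if $w$ is orthogonal to the first $N$ Neumann eigenfunctions of $W^+$. Hence the spectrum of $K$ in $(1/\Sigma,1]$ consists of at most $N$ eigenvalues, counted with multiplicity. In particular, $I-\sigma K$ is Fredholm for $k\in I_J$.

Let $f_{\mathbf a}=\Pi v_{\mathbf a}$. By (3.1), the map $\mathbf a\mapsto f_{\mathbf a}$ is the adjoint $\Gamma^\star$ of the restriction of $\Gamma$ to $\mathcal V$.

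Given a total field $u$ with $\Gamma u=\mathbf d$, define $\tilde u\in\mathcal V$ by replacing its modes $j\le J$ in $W^-$ with $d_je^{\kappa_j(x-x_A)}\psi_j$. Integrating by parts in $W^-$, we see that mode $j$ of $u$ contributes $-i\beta_jd_j\overline{(\Gamma w)_j}$ to the left side of (2.3). Its replacement contributes $\kappa_jd_j\overline{(\Gamma w)_j}$ to $\langle w,(I-\sigma K)\tilde u\rangle$. The other terms in the two expressions agree, so
$$(I-\sigma K-\Gamma^\star Z\Gamma)\tilde u=f_{\mathbf a}.\tag{A.1}$$
Conversely, test (A.1) with functions $\chi(x)\psi_j$ supported in $x<x_A$. This shows that the modes $j\le J$ of any solution have the above form there. Reversing the replacement gives a total field.

The operator in (A.1) is Fredholm. If $w$ is in its kernel or in that of its adjoint, the imaginary part of the quadratic form gives $\sum_{j\le J}\beta_j|(\Gamma w)_j|^2=0$. Then $\Gamma w=0$ and $w\perp f_{\mathbf a}$. Thus (A.1) is solvable and $\Gamma\tilde u$ is unique. This proves Lemma 2.1.

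Equation (A.1) now reads
$$(I-\sigma K)\tilde u=f_{(I+ZD)\mathbf a},\qquad\Gamma\tilde u=D\mathbf a.\tag{A.2}$$
If $(I+ZD)\mathbf a=0$ with $\mathbf a\neq0$, then $D\mathbf a\ne0$, so $\tilde u\ne0$ and $1/\sigma$ is an eigenvalue of $K$. This happens for at most $N$ wavenumbers.

Let $\mathcal V_0$ be the smallest closed $K$-invariant subspace that contains all $f_{\mathbf a}$. If $k$ is regular, (A.2) shows that every $f_{\mathbf a}$ is in the range of $I-\sigma K$. Therefore $\mathcal V_0\perp\ker(I-\sigma K)$, and $\Gamma$ vanishes on this kernel. It follows that $I-\sigma K$ has a bounded inverse $\mathcal R(\sigma)$ on $\mathcal V_0$, and (A.2) gives
$$\mathbf a^\star M(\sigma)\mathbf a'=\langle f_{\mathbf a},\mathcal R(\sigma)f_{\mathbf a'}\rangle.\tag{A.3}$$
Hence $M$ is analytic near $\sigma$, and so is $D=M(I-ZM)^{-1}$. $\Box$

## Appendix B. Proof of Theorem 3.2

### B.1. The factorization

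Let $\mathcal T_n\mathbf a=\mathcal R(\sigma_n)f_{\mathbf a}$, so that (i) holds. The blocks of $\mathcal T^\star\mathcal T$ with a zero index are those of $\mathcal F$, by (3.1) and (A.3). For the other blocks use (A.3) and the identities
$$(\sigma-\sigma')\mathcal R(\sigma)\mathcal R(\sigma')=\sigma\mathcal R(\sigma)-\sigma'\mathcal R(\sigma'),\qquad\mathcal R(\sigma)^2=\frac{d}{d\sigma}\big(\sigma\mathcal R(\sigma)\big).$$

### B.2. Proof of statement (ii)

We may assume $m>N$, since otherwise $\varepsilon\ge1$. Let $1/t_1,\dots,1/t_p$ be the eigenvalues of $K|_{\mathcal V_0}$ above $1/\Sigma$. Then $p\le N$, $1\le t_n<\Sigma$, and no $t_n$ is one of $\sigma_1,\dots,\sigma_m$. Put $\xi=\sqrt{1-t/\Sigma}$ and $\xi_n=\sqrt{1-\sigma_n/\Sigma}\in[\sqrt\gamma,1)$, and define
$$B(\xi)=\prod_{n=p+1}^m\frac{\xi+\xi_n}{\xi-\xi_n},\qquad r(t)=\frac{B(\xi)+B(-\xi)}{B(1)+B(-1)}\prod_{n=1}^p\frac{1-t/t_n}{1-t/\sigma_n}.$$
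The first factor of $r$ is a classical Chebyshev–Markov fraction. It is even in $\xi$, hence rational in $t$. Thus $r$ is finite at infinity, has at most simple poles at the $\sigma_n$ and no others, and $r(0)=1$. Partial fractions give
$$r(t)=1-\sum_{n=1}^m\frac{\alpha_n}{1-\sigma_n/t}.$$
Since $r(t_n)=0$, the spectral theorem, with $1/t$ as the spectral variable of $K$, yields
$$\Big\|f_{\mathbf a}-\sum_n\alpha_n\mathcal R(\sigma_n)f_{\mathbf a}\Big\|\le\|f_{\mathbf a}\|\sup_{t\ge\Sigma}|r(t)|.$$

For $t\ge\Sigma$ the number $\xi$ is imaginary, so $|B(\pm\xi)|=1$. Moreover, $B(-1)>0$ and $B(1)\ge e^{2(m-p)\sqrt\gamma}$. Each of the last $p$ factors of $r$ has modulus at most $\Sigma t/(t-\sigma_n)\le\Sigma/\gamma$. The supremum is therefore at most $\varepsilon$. $\Box$

## Appendix C. Proof of Theorem 3.3

We drop the index $\ell$. The function $\Phi_{\mathbf z}$ is the sum of a cut-off free space monopole or dipole and a remainder that is smooth near $\mathbf z$. The remainder is bounded in $H^1(W)$, locally uniformly in $\mathbf z$.

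If $\mathbf z\in\Omega^\circ$, we can cut off the singularity, so $\mathcal E(\mathbf z)<\infty$. On the other hand, $\nabla\Phi_{\mathbf z}$ is not square integrable on any truncated open cone with vertex $\mathbf z$. Hence $\mathcal E(\mathbf z)=\infty$ outside $\Omega$, and also on $\partial\Omega$ in the Lipschitz case.

Let $w$ be admissible in the definition of $\mathcal E(\mathbf z)$. Then $\mathbf z\in\Omega$, and the equation for $\Phi_{\mathbf z}$ gives $w\perp\mathcal V$. For $u\in\mathcal U$ we get from (3.1) that
$$\langle w,v_{\mathbf a}+u\rangle=(\Gamma\Phi_{\mathbf z})^\star\mathbf a=\partial_x^\ell v_{\mathbf a}(\mathbf z).$$
By (3.3) and the Cauchy–Schwarz inequality, $g(\mathbf z)\le\mathcal E(\mathbf z)$. For the converse we need a lemma.

**Lemma C.1.** *If $g(\mathbf z)<\infty$, there are $w\in\mathcal V^\perp$ and $w'\in H^1(W)$ such that*
$$\|w\|^2+\|w'\|^2\le g(\mathbf z),\qquad\Gamma(\Phi_{\mathbf z}-w)=\varepsilon\,\Gamma w'.$$

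*Proof.* By Theorem 3.2,
$$\operatorname{dist}(v_{\mathbf a},\mathcal U)^2\le\|(I-\Pi)v_{\mathbf a}\|^2+\varepsilon^2\|v_{\mathbf a}\|^2.$$
So the functional $((I-\Pi)v_{\mathbf a},\varepsilon v_{\mathbf a})\mapsto(\Gamma\Phi_{\mathbf z})^\star\mathbf a$ has norm at most $g(\mathbf z)^{1/2}$ on a subspace of $\mathcal V^\perp\times H^1(W)$. Take for $(w,w')$ its Riesz representative and use (3.1). $\Box$

Suppose that $L=\liminf g(\mathbf z)<\infty$. A subsequence of the functions $w$ in the lemma converges weakly to some $w\in\mathcal V^\perp$ with $\|w\|^2\le L$. The function $h=\Phi_{\mathbf z}-w$ solves $(1-\Delta)h=0$ in $W\setminus(\Omega\cup\{\mathbf z\})$, with Neumann conditions on the walls, and belongs to $H^1(W^-)$. Hence
$$h=\sum_{j\ge0}h_je^{\kappa_j(x-x_A)}\psi_j\ \text{ in }W^-,\qquad h_j=\int_Ah\psi_j.\tag{C.1}$$
Because $J\to\infty$ and $\varepsilon\to0$, every $h_j$ vanishes. By analyticity, $h=0$ in the connected set $W\setminus(\Omega\cup\{\mathbf z\})$. Therefore $\mathcal E(\mathbf z)\le L$, which proves the convergence. $\Box$

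## Appendix D. Proof of Theorem 3.4

Write $\|q\|_S$ for the norm in $L^2(S)$. We use two properties of solutions of $\Delta q=q$. First, $|q|^2$ is subharmonic. Second, for concentric balls of radii $r_1<r_2<r_3$,
$$\|q\|_{B_{r_2}}\le\|q\|_{B_{r_1}}^\theta\|q\|_{B_{r_3}}^{1-\theta},\qquad\theta=\frac{\log(r_3/r_2)}{\log(r_3/r_1)}.\tag{D.1}$$
Indeed, expansion in spherical harmonics and modified Bessel functions shows that $\|q\|_{B_r}^2$ is a power series in $r$ with nonnegative coefficients. Hölder's inequality then gives (D.1).

### D.1. Proof of statement (i)

The elements of $\mathcal U$ vanish in $\Omega^\circ$, so
$$\|\partial_xv_{\mathbf a}\|_{\Omega^\circ}\le\operatorname{dist}(v_{\mathbf a},\mathcal U).\tag{D.2}$$
Apply the mean value inequality to $|\partial_xv_{\mathbf a}|^2$ in $B(\mathbf z,\delta)$, whose volume exceeds $\delta^d$, and use (3.3). $\Box$

### D.2. Proof of statement (ii)

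Assume $g=g_1(\mathbf z)<\infty$. Take $w$ from Lemma C.1, and let $h=\Phi^1_{\mathbf z}-w$ and $q=\partial_xh$. The expansion (C.1) holds, with
$$\sum_{j\le J}|h_j|^2\le C\varepsilon^2g,\qquad\sum_{j\ge0}|h_j|^2\le C(1+g).$$
Since $\kappa_j\ge k_+$ for $j>J$, we get $\|q\|^2_{\{x<x_A-1\}}\le Ce^{-k_+}(1+g)$.

Let $r\le1$ be such that $B(\mathbf z,r)\subset W^+\setminus\Omega$. With $\mathcal M=C(r^{-d}+g)^{1/2}$ and $C$ large enough,
$$\|q\|_{W\setminus B(\mathbf z,r/8)}\le\mathcal M,\qquad\|q\|_{\{x<x_A-1\}}\le e^{-k_+/2}\mathcal M.\tag{D.3}$$
If $B(\mathbf y,4\rho)\subset W\setminus(\Omega\cup B(\mathbf z,r/8))$ and $|\mathbf y'-\mathbf y|\le\rho$, then (D.1) gives
$$\|q\|_{B(\mathbf y,\rho)}\le e^{-t}\mathcal M\ \Longrightarrow\ \|q\|_{B(\mathbf y',\rho)}\le e^{-t/2}\mathcal M.\tag{D.4}$$

**Detection of the singularity.** We claim that for any $\mathbf y$ with $|\mathbf y-\mathbf z|=r/2$ and any $t\ge0$,
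$$\|q\|_{B(\mathbf y,r/16)}\le e^{-t}\mathcal M\ \Longrightarrow\ 1+r^dg\ge c\,e^{ct}.\tag{D.5}$$
Apply (D.4) along the sphere $\partial B(\mathbf z,r/2)$, a number of times that depends only on $d$. This gives $\|q\|_S\le Ce^{-ct}\mathcal M$ in the shell $S$ of points within $r/32$ of the sphere.

Let $\chi$ be a cut-off that passes from $1$ to $0$ across $S$, with derivatives of order $n$ bounded by $Cr^{-n}$. Let $\varphi=\cosh(x-z)-\cosh(x_1^\perp-z_1^\perp)$. This function solves $\Delta\varphi=\varphi$, vanishes with its gradient at $\mathbf z$, and has $\partial_x^2\varphi(\mathbf z)=1$. In $B(\mathbf z,r)$, the distribution $(\Delta-1)q$ is the second range derivative of the Dirac mass at $\mathbf z$. Testing it with $\chi\varphi$ gives
$$1=\Big|\int_Sq\,(2\nabla\chi\cdot\nabla\varphi+\varphi\Delta\chi)\Big|\le Cr^{d/2}e^{-ct}\mathcal M,$$
which proves (D.5).

**Points away from the obstacle.** Suppose $\mathcal Z\cap\Omega=\emptyset$. Choose a connected finite union $Y\subset W\setminus\Omega$ of closed balls that contains $\mathcal Z$ and a point $\mathbf y_0$ at range $x_A-2$. Points of $Y$ are joined in $Y$ by paths of bounded length. Let
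$$r=\min\{1,\operatorname{dist}(Y,\Omega\cup\partial W),\operatorname{dist}(\mathcal Z,A)\}.$$
Follow such a path from $\mathbf y_0$ toward $\mathbf z$ until it first meets $\partial B(\mathbf z,r/2)$. Starting from (D.3), a bounded number of steps (D.4) with $\rho=r/16$ gives the hypothesis of (D.5) with $t=ck_+$. This proves the estimate, since $r\le\delta\le C$.

**Points near the obstacle.** Suppose $\Omega$ is $C^2$. For a small fixed $R$, each boundary point has an exterior tangent ball of radius $R$ contained in $W^+\setminus\Omega$. Now choose $Y$ to contain $\mathbf y_0$ and the centers of all these balls, and let $5\rho=\min\{1,\operatorname{dist}(Y,\Omega\cup\partial W)\}\le R$. By the previous case, it suffices to consider $\delta\le\rho/2$. We take $r=\delta$.

Let $\mathbf o$ be the center of the ball tangent at the boundary point nearest to $\mathbf z$, so that $|\mathbf z-\mathbf o|=R-\delta$. A bounded number of steps (D.4) in $Y$ gives $\|q\|_{B(\mathbf o,\rho)}\le e^{-ck_+}\mathcal M$. Apply (D.1) at $\mathbf o$ with radii $\rho$, $R-5\delta/4$ and $R-9\delta/8$. The largest ball avoids $B(\mathbf z,\delta/8)$, and $\theta\ge c\delta$. Hence
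$$\|q\|_{B(\mathbf o,R-5\delta/4)}\le e^{-ck_+\delta}\mathcal M.$$
This ball contains $B(\mathbf y,\delta/16)$, where $\mathbf y$ is the point at distance $\delta/2$ from $\mathbf z$ in the direction of $\mathbf o$. Now (D.5) completes the proof. $\Box$

### D.3. Proof of statement (iii)

For an interval $I$ with closure in $(0,\pi)$, there are $C$ and $\varrho>1$ such that every cosine polynomial $p$ of degree at most $J$ satisfies
$$\|p\|_{(0,\pi)}\le C\varrho^J\|p\|_I.\tag{D.6}$$
Moreover, $\varrho$ can be taken arbitrarily close to $1$ if $I$ is close enough to $(0,\pi)$. To see this, write $p$ as a polynomial in $\cos y$ and expand it in the Legendre polynomials of the interval $\cos I$. Then use $|P_n|\le1$ on $[-1,1]$ and $|P_n(t)|\le(|t|+\sqrt{t^2-1})^n$ for $|t|\ge1$.

In $W^+$ we have $q=\partial_xv_{\mathbf a}=\sum_{j\le J}\alpha_j\psi_j\sinh(\kappa_jx)$, and this formula extends $q$ to the plane. Let $B(\mathbf o,R)\subset\Omega$ be an interior ball of fixed radius, tangent at the boundary point nearest to $\mathbf z$. Apply (D.6), scaled to $\mathcal X$, on the cross-range segments of a square inside this ball. We get $\sum|\alpha_j|\le e^{Ck_+}\|q\|_{B(\mathbf o,R)}$.

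Hence $\|q\|_{B(\mathbf o,R')}\le e^{Ck_+}\|q\|_{B(\mathbf o,R)}$, where $R'$ is fixed and exceeds all the values of $R+2\delta$. The mean value inequality and (D.1) give
$$\delta\,|q(\mathbf z)|\le\|q\|_{B(\mathbf o,R+2\delta)}\le e^{Ck_+\delta}\|q\|_{B(\mathbf o,R)}.$$
We conclude with (D.2) and (3.3). $\Box$

## Appendix E. Proof of Theorem 4.1

We use the coordinates $\zeta=k(\mathbf x-\mathbf o)$, and let $\Phi(\zeta)=\frac i4H_0^{(1)}(|\zeta|)$ and $\mathcal H=H^{1/2}(\partial\Omega_0)$.

### E.1. The limit of the Green's function

For $k\notin\mathbb Z$, the series (2.1) equals the sum over images
$$G(\mathbf x,\mathbf z)=\frac i4\sum_{\pm,\pm}\sum_{n\in\mathbb Z}H_0^{(1)}(kr_n),\qquad r_n=|\mathbf x-(\pm z,\pm z^\perp+2\pi n)|;$$
see [13]. Let $\mathbf x,\mathbf z$ be near $\mathbf o$. Except for the source itself, $r_n$ is comparable to $1+|n|$. We use
$$H_0^{(1)}(t)=\sqrt{2/(\pi t)}\,e^{i(t-\pi/4)}+O(t^{-3/2}).$$
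The images with $|n|\le\sqrt k$ contribute $O(k^{-1/4})$.

For $n>\sqrt k$ the leading term is a constant times $k^{-1/2}e^{2\pi ikn}\alpha_n$, where $\alpha_n=r_n^{-1/2}e^{ik(r_n-2\pi n)}$. Since $r_{n+1}-r_n=2\pi+O(n^{-2})$, we have $|\alpha_{n+1}-\alpha_n|\le C(n^{-3/2}+kn^{-5/2})$. The partial sums of $e^{2\pi ikn}$ are bounded by $1/|\sin\pi k|\le C$. Summation by parts again gives $O(k^{-1/4})$, and negative $n$ are treated in the same way.

Thus $G-\Phi(\zeta-\zeta')\to0$ locally uniformly. The difference solves the Helmholtz equation in each variable, so its derivatives also tend to zero.

Let $S_k,S:\mathcal H'\to\mathcal H$ be the single layer operators on $\partial\Omega_0$ with kernels $G$ and $\Phi$. We have shown that $S_k\to S$ in norm. We use three standard properties of $S$, valid under our eigenvalue assumption. It is an isomorphism, it is a compact perturbation of a self-adjoint coercive operator, and $\Im\int\bar hSh>0$ for $h\ne0$. See [12, Lemma 1.14], and [15] for layer potentials on Lipschitz boundaries.

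Let $T_k\mathbf a=u_{\mathbf a}^{\rm inc}|_{\partial\Omega_0}$. For large $k$ the scattered field is the single layer potential with density $-S_k^{-1}T_k\mathbf a$, so $U=-T_k^{T}S_k^{-1}T_k$. By (2.2), conjugation multiplies column $l$ of $T_k$ by $-e^{2i\beta_lx_A}$. As in [6], we obtain
$$\mathcal F^{\mathscr P}=-T_k^\star\,\overline{S_k}^{\,-1}T_k,\tag{E.1}$$
where $\overline{S_k}=S_k^\star$ has kernel $\overline G$.

### E.2. Interior points

Let $\mathfrak q(f)=\int\bar f\,\overline S^{\,-1}f$. The form $\Re\mathfrak q$ is coercive up to a compact form, and $\Im\mathfrak q$ is compact and strictly positive.

It follows that $\Re\mathfrak q+t\Im\mathfrak q$ is coercive for some $t\ge1$. Otherwise there are unit vectors $f_n$ with $\Re\mathfrak q(f_n)+n\Im\mathfrak q(f_n)\le1/n$. Then $\Im\mathfrak q(f_n)\to0$, so $f_n$ tends weakly to zero and $\liminf\Re\mathfrak q(f_n)>0$, a contradiction.

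Coercivity persists when $S$ is replaced by $S_k$, for large $k$. Therefore
$$\mathbf a^\star\mathcal F_\#^{\mathscr P}\mathbf a\ge-\mathbf a^\star\big(t^{-1}\Re\mathcal F^{\mathscr P}+\Im\mathcal F^{\mathscr P}\big)\mathbf a\ge c\|T_k\mathbf a\|^2_{\mathcal H}.$$
The interior Dirichlet problem is well posed, so $|u_{\mathbf a}^{\rm inc}(\zeta)|\le C\|T_k\mathbf a\|_{\mathcal H}$, locally uniformly in $\zeta\in\Omega_0^\circ$. This bounds $g_\#$.

### E.3. The other points

Let $\zeta\notin\Omega_0^\circ$ and suppose that $g_\#$ is bounded there along a sequence $k\to\infty$. We pass to subsequences freely.

By (E.1), $\Re\mathcal F^{\mathscr P}=-T_k^\star L_kT_k$, where
$$L_k=\tfrac12\big(S_k^{-1}+\overline{S_k}^{\,-1}\big)\to L=\tfrac12\big(S^{-1}+\overline S^{\,-1}\big).$$
The operators $L_k$ are positive on a fixed subspace of finite codimension, so $\Re\mathcal F^{\mathscr P}$ has a bounded number of positive eigenvalues. We may assume that $p$ of them are at least $c/k$ and that the rest are $o(1/k)$. Let $E_k$ be spanned by the eigenvectors of the first group.

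The kernel
$$\Im G(\mathbf x,\mathbf z)=\sum_{j\le J}\beta_j^{-1}\phi_j(\mathbf x)\phi_j(\mathbf z)\tag{E.2}$$
is positive semi-definite, so $|\Im\mathcal F^{\mathscr P}|=-\Im\mathcal F^{\mathscr P}$. Also, $|\Re\mathcal F^{\mathscr P}|$ equals $-\Re\mathcal F^{\mathscr P}$ plus twice the positive part of $\Re\mathcal F^{\mathscr P}$. The bound on $g_\#$ therefore implies
$$|u^{\rm inc}_{\mathbf a}(\zeta)|^2\le C\|T_k\mathbf a\|_{\mathcal H}^2+o(1/k)|\mathbf a|^2,\qquad\mathbf a\perp E_k.\tag{E.3}$$
The condition $\mathbf a\perp E_k$ says that $T_k\mathbf a$ is annihilated by the $p$-dimensional space $L_kT_kE_k\subset\mathcal H'$.

**Convergence of the constraints.** Let $\mathbf e_k\in E_k$ with $\|T_k\mathbf e_k\|_{\mathcal H}=1$. By the definition of $E_k$,
$$|\mathbf e_k|^2/k\le C\|L_kT_k\mathbf e_k\|_{\mathcal H'}\le C.\tag{E.4}$$
Write $\mathbf o=(x_0,y_0)$ and let $\zeta'$ vary in a fixed disk containing $\Omega_0$. Since $1-j/k\le\beta_j/k$ for $j\le J$,
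$$\cos(jy_0+j\zeta'_2/k)\cos(\beta_jx_0+\beta_j\zeta'_1/k)=\cos(jy_0+\zeta'_2)\cos(\beta_jx_0)+O(\beta_j/k)$$
in the $C^2$ norm. By (2.2), $u_{\mathbf e_k}^{\rm inc}$ is within $C|\mathbf e_k|/\sqrt k$ of the span of $e^{\pm i\zeta'_2}$ in this norm. Hence a subsequence of $T_k\mathbf e_k$ converges in $\mathcal H$ to a unit vector $f$.

We claim that $Lf\ne0$. Otherwise (E.4) gives $|\mathbf e_k|^2/k\to0$, so $f$ is the trace of a combination of $e^{\pm i\zeta'_2}$. Moreover, $h=S^{-1}f=-\overline S^{\,-1}f$ satisfies $2f=(S-\overline S)h$. Thus $f$ is also the trace of $\frac i4\int J_0(|\cdot-\zeta'|)h(\zeta')\,dS$, an entire solution that decays at infinity. The two solutions agree in $\Omega_0$ by the eigenvalue assumption, and hence everywhere. This forces $f=0$, a contradiction.

Consequently, every sequence of unit vectors in the spaces $L_kT_kE_k$ has a convergent subsequence. We may therefore write the constraints as $\Lambda_{l,k}(T_k\mathbf a)=0$, for $l=1,\dots,p$, with bounded functionals $\Lambda_{l,k}$ on $\mathcal H$ that converge in norm to linearly independent $\Lambda_l$.

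**Choice of the incident wave.** Let $\mathcal J$ be the span of the translates of $J_0(|\cdot|)$. The pairs $(v|_{\partial\Omega_0},v(\zeta))$, with $v\in\mathcal J$, are dense in $\mathcal H\times\mathbb C$. Indeed, an annihilating functional is a distribution $\mu=h\,dS+\alpha\delta_\zeta$ with $J_0*\mu=0$. Then $\Phi*\mu$ has zero far field, and by Rellich's lemma it vanishes outside $\Omega_0\cup\{\zeta\}$. The single layer potential is locally $H^1$, whereas $\Phi(\cdot-\zeta)$ is not $H^1$ in an exterior cone at $\zeta$. So $\alpha=0$, and then $Sh=0$ and $h=0$.

Given $\eta>0$, we can thus find $v,v^{(1)},\dots,v^{(p)}\in\mathcal J$ with
$$v(\zeta)=1,\qquad\|v\|_{\mathcal H}\le\eta,\qquad\Lambda_l(v)=0,\qquad\Lambda_l(v^{(n)})=\delta_{ln}.$$
By (E.2), $4\Im G(\cdot,\mathbf z)$ is an incident wave (2.2) with bounded coefficients. By section E.1, every element of $\mathcal J$ is then a limit, locally in $C^1$, of waves $u_{\mathbf a_k}^{\rm inc}$ with $|\mathbf a_k|^2=O(k)$.

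Approximate $v$ in this way, and add $o(1)$ multiples of the approximations of the $v^{(n)}$ to satisfy the constraints exactly. The limit of (E.3) is then $1\le C\eta^2$, which is false for small $\eta$. $\Box$

## Appendix F. Proof of Theorem 4.2

Each term of the Picard sum is a multiple, by a factor in $(0,\infty]$, of $|v(\mathbf z)|^2$ for a function
$$v=\sum_{j\le J}\alpha_j\cos(jy)\cos(\beta_jx).$$
It suffices to prove $\|v\|_{\mathcal Z}\le C\|v\|_{B(\mathbf o,r)}$ for all such $v$, with $L^2$ norms as in Appendix D. We view $v$ as a function on $\mathbb R^2$. It is a sum of plane waves of wavenumber $k$, whose amplitudes have total modulus at most $s=\sum|\alpha_j|$.

### F.1. The geometry

Consider the open disks of radius $\pi/2$ centered at $\mathbf o+(0,n\pi)$, $n\in\mathbb Z$. Every line through a point of $Q$ meets one of them. This is clear for lines of constant range. Any other line crosses $x=x_0$ either inside a disk or at a contact point $(x_0,n\pi)$. In the second case it enters a disk, because the common tangent $y=n\pi$ misses $Q$.

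Let $\mathcal Z'\subset Q$ be a compact neighborhood of $\mathcal Z$. By compactness, there are $\rho>0$, real numbers $t_1,\dots,t_p$, and a finite union $\omega$ of disks with the above centers and radius $r_1<\pi/2$, with the following property. If $\mathbf z\in\mathcal Z'$ and $||\xi|-1|\le\rho$, then
$$B(\mathbf z+t_l\xi,\rho)\subset\omega\quad\text{for some }l.\tag{F.1}$$
Since $v$ is even about each line $y=n\pi$, we have $\|v\|_\omega\le C\|v\|_{B(\mathbf o,r_1)}$.

### F.2. Propagation along lines

We use the $L^2(\mathbb R^2)$ pairing and the coherent states
$$\varphi_{\mathbf z,\xi}(\mathbf x)=(k/\pi)^{1/2}e^{ik\xi\cdot\mathbf x-k|\mathbf x-\mathbf z|^2/2},\qquad d\nu=(k/2\pi)^2\,d\mathbf z\,d\xi.$$
Plancherel's theorem in $\xi$ gives $\int|(\varphi_{\mathbf z,\xi},f)|^2d\nu=\|f\|^2_{\mathbb R^2}$ for $f\in L^2$. It also gives
$$\int_{\mathcal Z'\times\mathbb R^2}|(\varphi_{\mathbf z,\xi},v)|^2d\nu=\frac k\pi\int_{\mathcal Z'}\int_{\mathbb R^2}e^{-k|\mathbf x-\mathbf z|^2}|v(\mathbf x)|^2d\mathbf x\,d\mathbf z\ge c\|v\|^2_{\mathcal Z}.\tag{F.2}$$
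Pairing with each plane wave gives $|(\varphi_{\mathbf z,\xi},v)|\le Cs\,e^{-k(|\xi|-1)^2/2}$. So the region $||\xi|-1|>\rho$ contributes at most $Ce^{-ck}s^2$ to the left side of (F.2).

In the remaining region we use the unitary group $P_t=e^{it\Delta/(2k)}$. Since $\Delta v=-k^2v$, we have $|(P_t\varphi_{\mathbf z,\xi},v)|=|(\varphi_{\mathbf z,\xi},v)|$. The evolved Gaussian satisfies
$$|P_t\varphi_{\mathbf z,\xi}(\mathbf x)|^2=\frac{k}{\pi(1+t^2)}\exp\Big(-\frac{k|\mathbf x-\mathbf z-t\xi|^2}{1+t^2}\Big).$$
By (F.1) and $|v|\le s$,
$$|(\varphi_{\mathbf z,\xi},v)|\le\max_l|(\varphi_{\mathbf z,\xi},P_{-t_l}(1_\omega v))|+Ce^{-ck}s.$$
Squaring and integrating, we obtain
$$\|v\|^2_{\mathcal Z}\le C\|v\|^2_{B(\mathbf o,r_1)}+Ce^{-c_0k}s^2,\tag{F.3}$$
where $c_0>0$ does not depend on $k$ or $v$.

### F.3. Absorbing the remainder

Choose $\eta>0$ so that (D.6) holds for $I=(\eta,\pi-\eta)$ with $\varrho^2<e^{c_0}$. Then choose $r$ with $\max\{r_1,\pi/2-\eta\}<r<\pi/2$. The disk $B(\mathbf o,r)$ contains a rectangle $I'\times I$.

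The integral $\int_{I'}\cos^2(\beta x)\,dx$ is bounded below for $\beta\ge0$, since it is continuous, positive, and tends to $|I'|/2$. Integrating the square of (D.6) over $I'$ gives
$$s^2\le(k+1)\sum|\alpha_j|^2\le Ck\varrho^{2k}\|v\|^2_{B(\mathbf o,r)}.$$
Substitution in (F.3) completes the proof. $\Box$

## Appendix G. Proof of Theorem 4.3

Fix an integer $p>2k_{\max}$ and $x_0\in(x_A,0)$. Let $\Omega$ consist of small equal disks centered at the points $(x_0,y)\in W$ with $py\equiv\pm\pi/3$ modulo $2\pi$. Define $\Omega'$ in the same way with $\pm2\pi/3$. Extend the obstacles and the fields evenly and $2\pi$-periodically in $y$. Each of the translations by $\pm\pi/p$ exchanges the two extended obstacles.

Let $u$ be a total field for $\Omega$ and the source $\mathbf a$. Then $u(x,y+\pi/p)+u(x,y-\pi/p)$ is a total field for $\Omega'$ and the source $E\mathbf a$, where $E=\operatorname{diag}(2\cos(j\pi/p))_{j\le J}$. Hence the data satisfy $D'E=ED$ and, by symmetry, $DE=ED'$. So $D$ commutes with $E^2$.

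For $k\le k_{\max}$ we have $J<p/2$, so the diagonal entries of $E$ are positive and distinct. Therefore $D$ is diagonal, and $D'=EDE^{-1}=D$. $\Box$

## References

[1] T. Arens, R. Griesmaier and R. Zhang, *Monotonicity-based shape reconstruction for an inverse scattering problem in a waveguide*, Inverse Problems 39 (2023), 075009.

[2] C. Bardos, G. Lebeau and J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992).

[3] A. Bera, A.-S. Bonnet-Ben Dhia and L. Chesnel, *A continuation method for building invisible obstacles in waveguides*, arXiv:2005.06939.

[4] L. Borcea, F. Cakoni and S. Meng, *A direct approach to imaging in a waveguide with perturbed geometry*, arXiv:1810.04705.

[5] L. Borcea, V. Druskin, A. V. Mamonov, S. Moskow and M. Zaslavsky, *Reduced order models for spectral domain inversion: embedding into the continuous problem and generation of internal data*, arXiv:1909.06460.

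[6] L. Borcea and S. Meng, *Factorization method versus migration imaging in a waveguide*, arXiv:1903.08146.

[7] L. Bourgeois and E. Lunéville, *The linear sampling method in a waveguide: a modal formulation*, Inverse Problems 24 (2008), 015018.

[8] L. Bourgeois and E. Lunéville, *On the use of sampling methods to identify cracks in acoustic waveguides*, Inverse Problems 28 (2012).

[9] M. Brühl, *Explicit characterization of inclusions in electrical impedance tomography*, SIAM J. Math. Anal. 32 (2001).

[10] H. Isozaki, Y. Kurylev and M. Lassas, *Forward and inverse scattering on manifolds with asymptotically cylindrical ends*, J. Funct. Anal. 258 (2010); arXiv:0905.1571.

[11] A. Kirsch, *Characterization of the shape of a scattering obstacle using the spectral data of the far field operator*, Inverse Problems 14 (1998).

[12] A. Kirsch and N. Grinberg, *The Factorization Method for Inverse Problems*, Oxford University Press, 2008.

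[13] C. M. Linton, *The Green's function for the two-dimensional Helmholtz equation in periodic domains*, J. Engrg. Math. 33 (1998).

[14] A. J. Mayo and A. C. Antoulas, *A framework for the solution of the generalized realization problem*, Linear Algebra Appl. 425 (2007).

[15] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[16] S. Meng, *Single mode multi-frequency factorization method for the inverse source problem in acoustic waveguides*, arXiv:2207.04645.

[17] G. Pelekanos and K. H. Leem, *Source conditions and sharp transition asymptotics for the factorization method with far-field data*, arXiv:2611.26778.
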